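\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\LARGE\bf A Short Proof of the Reduction of Codimension}

\medskip

\centerline{\LARGE\bf for Parallel Mean Curvature Surfaces}

\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Ferreira--Tribuzy theorem on parallel mean curvature
surfaces in symmetric spaces by a Taylor expansion at one point, and
we correct one clause of its statement.
\end{abstract}

\footnotetext{MSC 2020 -- primary: 53C42, 53C40; secondary: 53C35}

\noindent{\large\bf I - Introduction}

\medskip

A surface whose mean curvature vector $H$ is parallel often lies in a
totally geodesic submanifold of small dimension. One has to set aside
the pseudo-umbilic surfaces, whose Weingarten operator $A_H$ is scalar
at every point. For the remaining ones, Yau [Y] reduced an ambient
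space form $E^n(c)$ to $E^4(c)$. Alencar, do Carmo and Tribuzy [A-C-T]
reduced $E^n(c)\times\mathbb R$ to $E^4(c)\times\mathbb R$, and Fetcu
[F] reduced $CP^n$ to $CP^5$.

Ferreira and Tribuzy [F-T] treated all symmetric spaces at once. Using
the Ricci and Codazzi equations, in two separate cases, they show that
a certain bundle along the surface is parallel on an open set. They
conclude by analyticity and by a reduction theorem of Eschenburg and
Tribuzy [E-T], of which Di Scala and Vittone [D-V] later gave another
proof. We know of no other route to the result of [F-T]. Recent work
on warped products [M-R-V] follows a similar scheme.

The purpose of this note is to give a proof which dispenses with the
Ricci and Codazzi equations, the two cases and the reduction theorem.
We choose the totally geodesic submanifold at a single point, and look
at the first nonzero Taylor term $P$ of the deviation of the surface
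from it. This polynomial would have degree at least three and satisfy
$\Delta P=\partial_1\partial_2P=0$, which is impossible. Examining the
first nonzero term is a classical device for elliptic equations; see
Hartman and Wintner [H-W]. A criterion involving a single point was
known, by a theorem of Dombrowski, for immersions with parallel second
fundamental form; see [J, Theorem 2.3].

Throughout, $S$ is a Riemannian symmetric space with curvature tensor
$R$, and $\varphi:M\to S$ is a smooth isometric immersion of a
connected surface, with second fundamental form $\alpha$ and
$H=\frac12\,{\rm trace}\,\alpha$. Submanifolds are injectively
immersed and need not be closed. A subspace $V\subset T_pS$ is called
invariant if $R(V,V)V\subset V$. For $x\in M$, let
$$
O^2_x=T_xM+{\rm span}\{\alpha(X,Y):X,Y\in T_xM\}
$$
be the second osculating space, and let $L_x=R_{\varphi(x)}(O^2_x)$ be
the smallest invariant subspace of $T_{\varphi(x)}S$ containing it.
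Finally, $M_0$ is the set of points at which $A_H$ is not scalar.

We shall prove:

\bigskip

\noindent{\bf Theorem 1}

Suppose that $H$ is parallel. Then either

i) $\varphi$ is pseudo-umbilic, or

ii) $M_0$ is open and dense in $M$, the space $L_x$ has the same
dimension $d$ for all $x\in M_0$, and the whole of $\varphi(M)$ lies
in a complete totally geodesic submanifold $S'\subset S$ of dimension
$d$. Moreover $L_x\subset T_{\varphi(x)}S'$ for every $x\in M$, with
equality when $x\in M_0$.

\bigskip

This is Theorem 1 of [F-T], with one necessary correction. The arXiv
text of that paper asserts that $\dim L_x$ is constant on all of $M$.
That is false, since the dimension can drop outside $M_0$ (Remark 1).
What holds on all of $M$ is that $L|_{M_0}$ extends to a parallel
bundle of rank $d$, namely $\varphi^*TS'$. The number
$d=\max_x\dim L_x$ is the one used in the proof in [F-T], so the
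reduction of codimension is the same.

\bigskip

\noindent{\large\bf II - Proof of the main theorem}

\medskip

We rely on two classical facts. The first is Cartan's description of
the totally geodesic submanifolds of $S$.

\medskip

\noindent{\bf Theorem 2}

If $V\subset T_pS$ is invariant, then $\exp_pV$ is a complete totally
geodesic submanifold of $S$ whose tangent space at $p$ is $V$.

\medskip

See [He, Chapter IV, Theorem 7.2]. The second is a special case of the
analyticity of solutions of elliptic systems [Mo].

\medskip

\noindent{\bf Theorem 3}

Let $\psi$ be a smooth map from an open subset of $\mathbb R^2$ to
$\mathbb R^n$. If $\Delta^2\psi=G(\psi,D\psi,D^2\psi,D^3\psi)$ with
$G$ real analytic, then $\psi$ is real analytic.

\bigskip

Take isothermal coordinates $u=(u_1,u_2)$ on $M$, so that the metric
is $E(du_1^2+du_2^2)$, and put $\Delta=\partial_1^2+\partial_2^2$.
Take an analytic chart of $S$, and write $\Gamma_q(\xi,\eta)$ for the
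bilinear map given by its Christoffel symbols at the point $q$. The
metric of $S$ is analytic, and hence so is $\Gamma$. The definition of
$H$ and its parallelism read
\begin{align}
\Delta\varphi+\sum_j\Gamma_\varphi(\partial_j\varphi,\partial_j\varphi)
  &=2EH,\\
\partial_iH+\Gamma_\varphi(\partial_i\varphi,H)
  &=-\sum_j a_{ij}\,\partial_j\varphi \qquad (i=1,2),
\end{align}
where
$a_{ij}=E^{-1}\langle\partial_i\partial_j\varphi
+\Gamma_\varphi(\partial_i\varphi,\partial_j\varphi),H\rangle$
is the symmetric matrix of $A_H$. We use no other equations of the
immersion. The first lemma is well known (compare [M-R-V]), and we
include its proof for completeness.

\bigskip

\noindent{\bf Lemma 1}

In isothermal coordinates, $\varphi$, $H$ and $A_H$ are real analytic.

\bigskip

\noindent{\bf Proof of Lemma 1:}

Say that a quantity has order $m$ if it is an analytic function of
$\varphi$ and of its partial derivatives up to order $m$. The function
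$E=\langle\partial_1\varphi,\partial_1\varphi\rangle$ is positive and
has order $1$. By (1), $H$ has order $2$. Hence so do the $a_{ij}$
and, by (2), the $\partial_iH$. Differentiating (1), we see that
$\partial_i\Delta\varphi$ has order $2$ as well. Thus
$\Delta^2\varphi=\sum_i\partial_i(\partial_i\Delta\varphi)$ has order
$3$. By Theorem 3, $\varphi$ is analytic, and with it $H$ and the
$a_{ij}$. \hfill$\square$

\bigskip

\noindent{\bf Lemma 2}

Let $x\in M_0$, and let $S'$ be a complete totally geodesic
submanifold through $p=\varphi(x)$ such that $V=T_pS'$ contains
$O^2_x$. Then $\exp_p^{-1}\circ\,\varphi$ takes its values in $V$ near
$x$.

\bigskip

\noindent{\bf Proof of Lemma 2:}

Use $\exp_p^{-1}$, on a normal ball about $p$, as the chart of $S$.
Let $\pi$ be the orthogonal projection of $T_pS$ onto $V^\perp$, and
write $\xi'=\xi-\pi\xi$. In this chart the points of $V$ form an open
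piece of $S'$, which is totally geodesic. Hence
$\pi\Gamma_{q'}(\xi',\eta')=0$, and so
$$
\pi\Gamma_q(\xi,\eta)=\pi\big[(\Gamma_q-\Gamma_{q'})(\xi,\eta)
+\Gamma_{q'}(\pi\xi,\eta)+\Gamma_{q'}(\xi',\pi\eta)\big].
$$
Since $\Gamma_0=0$, it follows that, for $(q,\xi,\eta)$ in a compact
set,
\begin{equation}
|\pi\Gamma_q(\xi,\eta)|\le
C\big(|\pi q|+|q|\,|\pi\xi|+|q|\,|\pi\eta|\big).
\end{equation}

Centre the coordinates $u$ at $x$, and rotate them so that
$(a_{ij}(0))$ is diagonal. Its eigenvalues $\lambda_1,\lambda_2$ are
distinct because $x\in M_0$. Put
$$
f=\pi\varphi,\qquad h=\pi H.
$$
As $\Gamma_0=0$, the vectors $\partial_i\varphi(0)$,
$\partial_i\partial_j\varphi(0)$ and $H(0)$ all belong to
$O^2_x\subset V$. Therefore $f=O(|u|^3)$ and $h(0)=0$.

By Lemma 1, it suffices to show that the Taylor series of $(f,h)$ at
$0$ is zero. Suppose it is not, and let $(P,Q)\ne(0,0)$ be its
homogeneous term of lowest degree $k\ge1$. We have $\varphi=O(|u|)$,
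$f,h=O(|u|^k)$ and $\partial_if=O(|u|^{k-1})$. Applying $\pi$ to (1)
and (2), and using (3), we find
$$
\Delta f=O(|u|^k),\qquad
\partial_ih=-\lambda_i\,\partial_if+O(|u|^k).
$$
The terms of degree less than $k$ give
\begin{equation}
\Delta P=0,\qquad
\partial_1Q=-\lambda_1\partial_1P,\qquad
\partial_2Q=-\lambda_2\partial_2P.
\end{equation}
If $P$ were zero, $Q$ would be constant, and hence zero. So $P\neq0$,
and $k\ge3$ because $f=O(|u|^3)$.

Now compute $\partial_1\partial_2Q$ from (4) in two ways. Since
$\lambda_1\ne\lambda_2$, we get $\partial_1\partial_2P=0$. Then
$\Delta P=0$ yields
$$
\partial_1^3P=-\partial_1\partial_2^2P=0,\qquad
\partial_2^3P=-\partial_1^2\partial_2P=0.
$$
So all third derivatives of $P$ vanish, which is impossible for a
nonzero homogeneous polynomial of degree $k\ge3$. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem 1:}

Assume that $\varphi$ is not pseudo-umbilic, that is,
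$M_0\ne\emptyset$. The complement of $M_0$ is the zero set of the
analytic function $({\rm trace}\,A_H)^2-4\det A_H$, so $M_0$ is open
and dense. Fix $x_0\in M_0$, and let $S'=\exp_{\varphi(x_0)}L_{x_0}$
be the submanifold given by Theorem 2.

Let $\Omega$ be the open set of points of $M$ having a neighbourhood
which $\varphi$ maps smoothly into $S'$. By Lemma 2, $x_0\in\Omega$.
To see that $\Omega$ is closed, let $y\in\overline\Omega$. Choose a
totally normal neighbourhood $W$ of $\varphi(y)$, that is, one
contained in a normal ball about each of its points. Choose a
coordinate disc $D$ about $y$ with $\varphi(D)\subset W$, pick
$x\in D\cap\Omega$, and put $p=\varphi(x)$. The analytic map
$\exp_p^{-1}\circ\,\varphi:D\to T_pS$ takes its values in the linear
subspace $T_pS'$ near $x$, and therefore on all of $D$. As $S'$ is
complete, $\exp_p$ maps $T_pS'$ smoothly into $S'$, so $y\in\Omega$.
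Hence $\Omega=M$ and $\varphi(M)\subset S'$.

Since $S'$ is totally geodesic, $T_{\varphi(x)}S'$ is invariant and
contains $O^2_x$, for every $x\in M$. Thus
$$
L_x\subset T_{\varphi(x)}S',\qquad \dim L_x\le\dim S'=\dim L_{x_0}.
$$
When $x\in M_0$ we may exchange the roles of $x$ and $x_0$, and so
equality holds. \hfill$\square$

\bigskip

\noindent{\large\bf III - Remarks}

\medskip

\noindent{\bf 1 -}

The dimension of $L_x$ can drop outside $M_0$. Let $M=\mathbb C$ be
the minimal surface in $\mathbb R^3$ with Weierstrass data $g=z^2$,
$\omega=dz$. Its shape operator $B$ is trace free and vanishes only at
$z=0$. Since $-1+\det(I+B)=\det B$, the operator $I+B$ satisfies the
Gauss and Codazzi equations for a surface in hyperbolic space
$E^3(-1)$. So $M$ has an isometric immersion into $E^3(-1)$ with a
unit normal $\nu_1$ and shape operator $I+B$ (this is Lawson's
correspondence).

Regard $E^3(-1)$ as a totally umbilic hypersurface of $S=E^4(-2)$,
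with a unit normal $\nu_2$ and shape operator $I$. For the resulting
immersion $\varphi:M\to S$, both $\nu_1$ and $\nu_2$ are parallel in
the normal bundle, and
$$
\alpha(X,Y)=\langle X,Y\rangle(\nu_1+\nu_2)+\langle BX,Y\rangle\nu_1 .
$$
Hence $H=\nu_1+\nu_2$ is parallel and nonzero, and $A_H=2I+B$, so
$\varphi$ is not pseudo-umbilic. In a space form every subspace is
invariant, so $L_z=O^2_z$. This space has dimension $4$ for $z\ne0$
and dimension $3$ for $z=0$.

\bigskip

\noindent{\bf 2 -}

The applications made in [F-T] need only one point $x_0\in M_0$.
Indeed, the proof shows that $\varphi(M)\subset\exp_{\varphi(x_0)}V$
for every invariant subspace $V\supset O^2_{x_0}$.

In a space form take $V=O^2_{x_0}$. There the Ricci equation says that
an eigenbasis of $A_H$ diagonalizes $\alpha$, so $\dim V\le4$, as in
[Y]. In $CP^n$ take the complex span of $O^2_{x_0}$, which has complex
dimension at most $5$, as in [F]. In a product $S_1\times S_2$ take
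$V=V_1\oplus V_2$, where $V_i$ is the smallest invariant subspace
containing the projection of $O^2_{x_0}$ to the $i$-th factor. This
gives Corollary 1 of [F-T].

\bigskip

\noindent{\bf 3 -}

If the totally geodesic submanifold is given in advance, the ambient
space need be neither symmetric nor analytic.

\bigskip

\noindent{\bf Proposition 1 -}
Let $\varphi:M\to N$ be a connected surface with parallel mean
curvature in a smooth Riemannian manifold, and let $N'\subset N$ be a
complete totally geodesic submanifold. If $\varphi(x_0)\in N'$ and
$O^2_{x_0}\subset T_{\varphi(x_0)}N'$ for some $x_0\in M_0$, then
$\varphi(M)\subset N'$.

\medskip

\noindent{\bf Proof of Proposition 1:}

Repeat the proofs of Lemma 2 and of the equality $\Omega=M$. In both,
a coordinate disc $D$ about a point $x$ is mapped into a normal ball
about $\varphi(x)$, and we may define $f$ and $h$ on $D$ as in
Lemma 2. In both, $f$ and $h$ vanish to infinite order at $x$, and
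analyticity served only to deduce that $f=0$ on $D$.

Instead, observe that (1), (2) and (3) give
$|\Delta f|+|dh|\le C(|f|+|df|+|h|)$ locally on $D$. Put
$z=u_1+iu_2$. As $f$ is real, $|f_{\bar z}|=|f_z|$, so the map
$w=(f,f_z,h)$ locally satisfies $|w_{\bar z}|\le C'|w|$. By Carleman's
unique continuation theorem, a smooth vector valued solution of such
an inequality on a connected plane domain is identically zero if it
vanishes to infinite order at one point; see [P-Z]. Hence $f=0$ on
$D$. \hfill$\square$

\end{document}
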